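\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Isotropic complements and 4-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Conway and Kasprowski on extending a homotopy equivalence between the boundaries of two $4$-manifolds. Extensions are obtained from isotropic submodules of the second homotopy module of the union that are complementary to both halves, and such a submodule can be written down explicitly. The argument applies to all groups of cohomological dimension at most three and to the finite groups treated by Conway and Kasprowski. It requires no condition on relative $k$-invariants.
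\end{abstract}

\maketitle

\section{Introduction}

Simply-connected $4$-manifolds with a prescribed boundary were classified by Boyer~\cite{Boyer}, and Conway and Powell~\cite{CP} treated infinite cyclic fundamental group when the boundary has torsion Alexander module. For closed $4$-manifolds, the method of Hambleton and Kreck~\cite{HK} has led to homotopy classifications for many more groups~\cite{Bauer,KNR,KPR,HKPR}. Conway and Kasprowski~\cite{CK} carried this method over to manifolds whose boundary surjects on fundamental groups. This article gives a simpler proof of their main theorems, under weaker hypotheses.

\subsection{Extending a homotopy equivalence of the boundary}

Throughout, $(X_0,Y_0)$ and $(X_1,Y_1)$ are $4$-dimensional Poincar\'e pairs, for instance compact oriented topological $4$-manifolds with their boundaries. We assume that $X_i$ and $Y_i$ are connected and that $\iota_i\colon\pi_1(Y_i)\to\pi_1(X_i)$ is surjective, and we fix a degree one homotopy equivalence $h\colon Y_0\to Y_1$. Set $\pi:=\pi_1(X_1)$ and $\Lambda:=\Z[\pi]$. \emph{Homology and cohomology have coefficients in $\Lambda$ unless others are displayed.} We write $V^*:=\Hom_\Lambda(V,\Lambda)$.

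Suppose that $u\colon\pi_1(X_0)\to\pi$ is an isomorphism with $u\iota_0=\iota_1h_*$, and use it to identify the two groups. We then have exact sequences
\[
H_2(Y_i)\longrightarrow H_2(X_i)\xrightarrow{\ j_i\ }H_2(X_i,Y_i)\xrightarrow{\ \partial_i\ }H_1(Y_i)\longrightarrow 0
\]
and relative intersection forms
\[
\lambda_i^\partial\colon H_2(X_i)\times H_2(X_i,Y_i)\to\Lambda,\qquad (a,q)\mapsto\langle\PD^{-1}(q),a\rangle .
\]
A \emph{compatible triple} $(F,G,h)$ consists of $\Lambda$-isomorphisms $F\colon H_2(X_0)\to H_2(X_1)$ and $G\colon H_2(X_0,Y_0)\to H_2(X_1,Y_1)$ which, together with $h_*$, form a map between the exact sequences, and which satisfy $\lambda_1^\partial(Fa,Gq)=\lambda_0^\partial(a,q)$ for all $a,q$. When we say that a compatible triple exists, the existence of $u$ is included.

A \emph{third syzygy} is a module $J$ in an exact sequence
\begin{equation}\label{eq:syzygy}
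0\to J\xrightarrow{\ e\ }C_2\to C_1\to C_0\to\Z\to0
\end{equation}
whose terms $C_n$ are finitely generated free $\Lambda$-modules. It is free as an abelian group, and $\Gamma(J)\subset J\otimes_\Z J$ denotes its module of symmetric tensors. Call $\pi$ \emph{admissible} if
\begin{itemize}
\item either its cohomological dimension satisfies $\cd(\pi)\le3$,
\item or it is finite and $\Z\otimes_\Lambda\Gamma(J)$ is torsion-free for every third syzygy $J$.
\end{itemize}
Surface groups, solvable Baumslag--Solitar groups, torsion-free $3$-manifold groups, finite dihedral groups and finite abelian groups on at most two generators are all admissible; see Section~\ref{sec:groups}.

\begin{theorem}\label{thm:A}
Assume that $\pi$ is admissible and that $H_1(Y_1)^*=0$. Then $h$ extends to a homotopy equivalence $X_0\to X_1$ if and only if a compatible triple exists. Moreover, for every compatible triple $(F,G,h)$, some such extension induces $F$ and $G$.
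\end{theorem}

If $H_1(Y_1)$ is allowed a free summand, then the answer involves the second Stiefel--Whitney class.

\begin{theorem}\label{thm:B}
Assume that $\cd(\pi)\le3$ and that $H_1(Y_1)=L\oplus T$, where $L$ is free and $T^*=0$.
\begin{itemize}
\item Suppose that the universal covers $\wt X_0$ and $\wt X_1$ are not spin. Then $h$ extends to a homotopy equivalence $X_0\to X_1$ if and only if a compatible triple exists.
\item Suppose that they are spin. Then $h$ extends to a homotopy equivalence $X_0\to X_1$ if and only if a compatible triple exists and $X_0\cup_hX_1$ has spin universal cover. In that case, for every compatible triple $(F,G,h)$, some such extension induces $F$.
\end{itemize}
\end{theorem}

\begin{remark}
These results contain~\cite[Theorems~1.1 and~1.3]{CK} and their versions for Poincar\'e pairs. There, the triple is additionally required to preserve the relative $k$-invariant of~\cite{CKk}, except for infinite groups in the first theorem. Since this is an invariant of the homotopy type of a pair, the triple induced by an extension always preserves it. Our statements therefore remain true if the requirement is inserted. We also recover the formulation in terms of primary and secondary obstructions~\cite[Theorem~2.8]{CK}, without its hypothesis on the dual evaluation map; see Corollary~\ref{cor:obstructions}.
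\end{remark}

\subsection{The method and its origins}

Conway and Kasprowski first map both $X_i$ to a fixed Postnikov $2$-type using relative $k$-invariants. They then modify these maps until two successive obstructions vanish. We instead work in $\pi_2(U)$, where $U=X_0\cup_hX_1$, and find an isotropic submodule $N$ that is complementary to both $\pi_2(X_0)$ and $\pi_2(X_1)$. For Theorem~\ref{thm:A}, it is simply
\[
N=\{a-Fa\mid a\in\pi_2(X_0)\}^\perp .
\]
Attaching cells to $U$ to kill $N$ and the higher homotopy groups gives a common $2$-type of $X_0$ and $X_1$ in which the fundamental class of $U$ is already zero. No map has to be modified. This takes the place of the $k$-invariant theory, the action of self-equivalences, the calculations in $Y_1\times S^1$ and the separate analyses of even and odd forms in~\cite[Sections~5--11]{CK}.

Several ingredients are not new. Isotropic subgroups containing the graph of an isometry go back to Wall's construction of $h$-cobordisms~\cite{Wall64} and to Boyer's work on the simply-connected case~\cite{Boyer}, which is also the source of the compatibility and spin conditions. The form of the union for $\pi=\Z$ is studied in~\cite{CP}. Comparing fundamental classes in the $2$-type is due to Hambleton and Kreck~\cite{HK}; see also Baues and Bleile~\cite{BB}. Lemma~\ref{lem:gamma} is a variant of results of~\cite{HK} and of Hillman~\cite{Hillman}. The use of the class of $U$ in the $2$-type comes from~\cite[Sections~3 and~4]{CK}, of which Lemma~\ref{lem:chains} and Proposition~\ref{prop:extend} are streamlined versions. We prove these statements below, and no result of~\cite{CK} or~\cite{CKk} enters the proofs. Beyond standard topology and homological algebra, we quote only the computations that show the finite groups listed above to be admissible, as is also done in~\cite{CK}.

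\subsection*{Organisation}
Section~\ref{sec:union} states one topological and one algebraic result, and deduces Theorems~\ref{thm:A} and~\ref{thm:B} from them. After the preliminaries of Section~\ref{sec:prep}, these results are proved in Sections~\ref{sec:top} and~\ref{sec:alg}. Section~\ref{sec:groups} lists admissible groups.

\subsection*{Conventions}
Poincar\'e pairs are oriented, have the homotopy extension property, and are homotopy equivalent to finite CW pairs. Duality holds for them with arbitrary local coefficients~\cite{Wall67}. Modules are left modules; the involution $\overline g=g^{-1}$ converts right modules such as $V^*$ into left ones. Forms are linear in the first variable and conjugate-linear in the second. Undecorated tensor products are over $\Z$ and carry the diagonal action, and $V_\pi:=\Z\otimes_\Lambda V$.

\section{The homotopy classification in terms of the union}\label{sec:union}

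This section reduces the theorems of the introduction to two statements whose proofs are postponed.

\subsection{Isotropic complements}

An extension of $h$ provides the isomorphism $u$, so we assume from now on that $u$ exists. By homotopy extension, our problem is unaffected if we replace the pairs by homotopy equivalent pairs and $h$ by a homotopic map. We may thus take finite CW pairs, make $h$ cellular, and replace $X_1$ by the mapping cylinder of $Y_0\to X_1$. This arranges that $Y_0=Y_1=:Y$ and $h=\id_Y$.

\begin{notation}
The union $U:=X_0\cup_YX_1$ is a Poincar\'e complex~\cite[Theorem~2.1]{Wall67}, which we orient so that $[U]$ maps to $[X_0]-[X_1]\in H_4(U,Y;\Z)$. As $\iota_0$ and $\iota_1$ are surjections with the same kernel, van Kampen's theorem gives $\pi_1(U)=\pi$. Set
\[
P:=H_2(U)=\pi_2(U),\qquad A_i:=H_2(X_i)=\pi_2(X_i),\qquad Q_i:=H_2(X_i,Y).
\]
Let $\lambda(x,y):=\langle\PD^{-1}(y),x\rangle$ be the hermitian intersection form on $P$, and let
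\[
(p_0,p_1)\colon P\to H_2(U,Y)=Q_0\oplus Q_1
\]
be the natural map. Lemma~\ref{lem:union} shows that $A_i\to P$ is injective, so we regard $A_i$ as a submodule of $P$.
\end{notation}

\begin{definition}
A submodule $N\subset P$ is \emph{isotropic} if $\lambda(N,N)=0$. It is an \emph{isotropic complement} if, in addition, $P=N\oplus A_0=N\oplus A_1$.
\end{definition}

To a homotopy equivalence $f\colon X_0\to X_1$ extending $\id_Y$ we associate the submodule
\[
N_f:=\ker\big((f\cup\id)_*\colon P\to A_1\big).
\]
The topological half of the argument, proved in Section~\ref{sec:top}, characterises these submodules.

\begin{theorem}\label{thm:top}
Assume that $\pi$ is admissible. A submodule of $P$ is an isotropic complement if and only if it equals $N_f$ for a homotopy equivalence $f\colon X_0\to X_1$ extending $\id_Y$.
\end{theorem}

\subsection{A compatible triple gives an isotropic complement}

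Let $w(x)\in\Z/2$ be the mod $2$ augmentation of $\lambda(x,x)$. This is the ordinary mod $2$ self-intersection number of $x\in P$, so by Wu's formula $w\colon P\to\Z/2$ is the homomorphism given by evaluating $w_2$. Hence
\begin{equation}\label{eq:spin}
\wt U\text{ is spin}\iff w(P)=0,\qquad\qquad \wt X_i\text{ is spin}\iff w(A_i)=0.
\end{equation}
The algebraic half of the argument, proved in Section~\ref{sec:alg}, reads as follows.

\begin{theorem}\label{thm:alg}
Given a compatible triple $(F,G,\id_Y)$, consider the submodules
\[
\Delta:=\{a-Fa\mid a\in A_0\}\qquad\text{and}\qquad K:=\ker(Gp_0+p_1)
\]
of $P$. They satisfy $\Delta\subset K$ and $p_0(K)=Q_0$, and the following hold.
\begin{enumerate}
\item If $H_1(Y)^*=0$, then some isotropic complement contains $K$.
\item Let $\pi$ be torsion-free and let $H_1(Y)=L\oplus T$, with $L$ free and $T^*=0$. If $w(P)=0$, then some isotropic complement contains $\Delta$. If $w(A_0)\ne0$, then an isotropic complement exists.
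\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $f$ be a homotopy equivalence extending $\id_Y$. It has degree one because its restriction to $Y$ does, so it induces a compatible triple by naturality of duality. By Theorem~\ref{thm:top}, we have $P=N_f\oplus A_1$ and $w(N_f)=0$. If $\wt X_1$ is spin, it follows from~\eqref{eq:spin} that $\wt U$ is spin. Thus all the stated conditions are necessary.

Conversely, assume that they hold. Groups of finite cohomological dimension are torsion-free, so in each case Theorem~\ref{thm:alg} provides an isotropic complement. By Theorem~\ref{thm:top}, it equals $N_f$ for a homotopy equivalence $f$ extending $\id_Y$.

It remains to identify the induced maps. In Theorem~\ref{thm:A}, and in the spin case of Theorem~\ref{thm:B}, we have $\Delta\subset N_f$. This says that $f_*=F$ on $A_0$. In Theorem~\ref{thm:A} we even have $K\subset N_f$. The map $f_*p_0+p_1=j_1\circ(f\cup\id)_*$ then vanishes on $K$, as does $Gp_0+p_1$. Hence $f_*=G$ on $p_0(K)=Q_0$.
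\end{proof}

\section{Preliminary results}\label{sec:prep}

We record the consequences of duality for the halves and for their union, followed by a fact about symmetric tensors.

\subsection{The homology of the halves}

\begin{lemma}\label{lem:chains}
The following hold for $i=0,1$.
\begin{enumerate}
\item The chain complex of $\wt X_i$ is equivalent to a complex $C_2\to C_1\to C_0$ of finitely generated free $\Lambda$-modules. Thus $A_i$ is a third syzygy, and $H_n(X_i;V)=0$ for all $n\ge3$ and all modules $V$.
\item The module $Q_i$ is finitely generated, and $a\mapsto\overline{\lambda_i^\partial(a,-)}$ is an isomorphism $A_i\to Q_i^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a finite free complex that starts in degree $m$ and has $H_m(D)=0$. Then $D_{m+1}\cong Z\oplus D_m$, where $Z$ is the module of cycles. So $D$ is equivalent to the finite free complex $\cdots\to D_{m+3}\to D_{m+2}\oplus D_m\to Z\oplus D_m$, which starts in degree $m+1$.

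Since $\iota_i$ is surjective, $H_0(X_i,Y)=H_1(X_i,Y)=0$. Applying the above twice, $C_*(X_i,Y)$ is equivalent to a finite free complex in degrees $\ge2$. By duality, $C_*(X_i)$ is equivalent to one in degrees $\le2$. The same procedure removes its negative degrees, and (1) follows.

Because the relative complex starts in degree $2$, the module $Q_i$ is finitely generated and evaluation $H^2(X_i,Y)\to Q_i^*$ is an isomorphism. Commutativity of the cup product gives $\overline{\lambda_i^\partial(a,q)}=\langle\PD^{-1}(a),q\rangle$, which proves (2).
\end{proof}

\subsection{The intersection form of the union}

Under excision, $p_i$ is the map $H_2(U)\to H_2(U,X_{1-i})$. Naturality of the cap product gives
\begin{equation}\label{eq:cap}
p_i(\alpha\cap[U])=(-1)^i\,\alpha|_{X_i}\cap[X_i]\qquad\text{for }\alpha\in H^2(U).
\end{equation}
Writing $x\in P$ as $\alpha\cap[U]$ and suppressing the map $A_i\to P$, we deduce that
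\begin{equation}\label{eq:forms}
\lambda(a,x)=(-1)^i\lambda_i^\partial(a,p_ix)\qquad\text{for }a\in A_i,\ x\in P.
\end{equation}

\begin{lemma}\label{lem:union}
The following hold for $i=0,1$.
\begin{enumerate}
\item The sequence $0\to A_{1-i}\to P\xrightarrow{p_i}Q_i\to0$ is exact.
\item We have $\lambda(A_0,A_1)=0$, and $a\mapsto\lambda(-,a)$ is an isomorphism $A_i\to(P/A_{1-i})^*$.
\item The map $\partial:=\partial_0p_0\colon P\to H_1(Y)$ is surjective with kernel $A_0+A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exactness at $P$ and at $Q_i$ comes from the sequence of the pair $(U,X_{1-i})$, since $H_1(X_{1-i})=0$. By~\eqref{eq:forms} and Lemma~\ref{lem:chains}(2), the composite $A_i\to P\to P^*$ is therefore injective, with image the functionals that vanish on $A_{1-i}$. This proves (2) and the injectivity in (1). Finally, (3) holds because $\partial_0$ is surjective with kernel $j_0(A_0)=p_0(A_0)$.
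\end{proof}

\subsection{Symmetric tensors}

Admissibility enters the proof of Theorem~\ref{thm:top} only through the next lemma.

\begin{lemma}\label{lem:gamma}
If $\pi$ is admissible and $e\colon J\to C_2$ is as in~\eqref{eq:syzygy}, then $e\otimes e$ induces an injection $\Gamma(J)_\pi\to(C_2\otimes C_2)_\pi$.
\end{lemma}

\begin{proof}
The map $\Gamma(J)\to C_2\otimes C_2$ is injective. If $\pi$ is finite, then $V\mapsto\Q\otimes V_\pi$ is exact. The kernel on coinvariants is therefore torsion, and so it is zero.

If $\cd(\pi)\le3$, then $J$ is projective~\cite[VIII.2.1]{Brown}. Since $(V\otimes V')_\pi=V\otimes_\Lambda V'$, flatness of $J$ and $C_2$ shows that both maps $(J\otimes J)_\pi\to(C_2\otimes J)_\pi\to(C_2\otimes C_2)_\pi$ are injective. It remains to see that $\Gamma(J)_\pi\to(J\otimes J)_\pi$ is injective for projective $J$. This property passes to retracts, so we may assume that $J$ is free. Choose a $\Z$-basis of $J$ that is permuted by $\pi$. Then $\Gamma(J)$ has a basis consisting of the tensors $s\otimes s$ and $s\otimes t+t\otimes s$, for distinct basis elements $s,t$. Thus $\Gamma(J)_\pi$ is free abelian on the orbits of unordered pairs of basis elements, while $(J\otimes J)_\pi$ is free abelian on the orbits of ordered pairs. Following our map by the one that forgets the order multiplies each generator of $\Gamma(J)_\pi$ by $1$ or $2$. Hence our map is injective.
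\end{proof}

\section{Isotropic complements and the proof of Theorem~\ref{thm:top}}\label{sec:top}

In this section $\pi$ is admissible. Section~\ref{sub:criterion} gives a criterion for an extension to exist, and Sections~\ref{sub:kill} and~\ref{sub:obs} apply it.

\subsection{Vanishing of the fundamental class}\label{sub:criterion}

Let $B$ be a connected CW complex, not necessarily finite, with $\pi_n(B)=0$ for $n\ge3$. Let $c=c_0\cup c_1\colon U\to B$ be a map whose restrictions $c_i\colon X_i\to B$ induce isomorphisms on $\pi_1$ and $\pi_2$. Consider the hermitian form
\[
\beta(c_0,c_1)\colon H^2(B)\times H^2(B)\to\Lambda,\qquad(x,y)\mapsto\langle y,x\cap c_*[U]\rangle .
\]
Under the usual identification $(\Lambda\otimes\Lambda)_\pi\cong\Lambda$, this is the value of $x\cup y\in H^4(B;\Lambda\otimes\Lambda)$ on $c_*[U]$.

\begin{proposition}\label{prop:extend}
If $\beta(c_0,c_1)=0$, then $\id_Y$ extends to a homotopy equivalence $f\colon X_0\to X_1$ with $c_1f\simeq c_0$ rel $Y$.
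\end{proposition}

\begin{proof}
Using a mapping cylinder, we may assume that $c$ is the inclusion of a subcomplex. The pair $(B,X_1)$ is then $3$-connected.

We first show that $\xi:=c_*[U]\in H_4(B;\Z)$ is zero. Lemma~\ref{lem:chains}(1) gives the outer isomorphisms below, and $3$-connectivity gives the middle one:
\[
H_4(B;\Z)\cong H_4(B,X_1;\Z)\cong H_4(\wt B,\wt X_1;\Z)_\pi\cong H_4(\wt B;\Z)_\pi .
\]
As $A_1$ is free abelian, $\wt B=K(A_1,2)$ is equivalent to a weak product of copies of $\mathbb{CP}^\infty$. The component $H_4\to H_2\otimes H_2$ of the diagonal therefore identifies $H_4(\wt B;\Z)$ equivariantly with $\Gamma(A_1)$. So $\xi$ lifts to some $z\in\Gamma(A_1)$.

Let $e\colon A_1\to C_2=\Lambda^r$ be the inclusion from Lemma~\ref{lem:chains}(1), with components $e_1,\dots,e_r$. The coordinate functions on $C_2$ are cocycles. They give classes $x_1,\dots,x_r\in H^2(X_1)\cong H^2(B)$ that evaluate on $A_1$ as $e_1,\dots,e_r$. Pulling back to $\wt B$, where the coefficients are constant, we see that the value of $x_s\cup x_t$ on $\xi$ is the class of $(e_s\otimes e_t)(z)$ in $(\Lambda\otimes\Lambda)_\pi$. By hypothesis these values all vanish, so $(e\otimes e)(z)$ is zero in $(C_2\otimes C_2)_\pi$. Lemma~\ref{lem:gamma} yields $\xi=0$.

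Next we deform $c_0\colon(X_0,Y)\to(B,X_1)$ into $X_1$ rel $Y$. The obstructions lie in the groups $H^n(X_0,Y;\pi_n(B,X_1))$, which vanish for $n\le3$ by connectivity and for $n\ge5$ by duality. Set $\Pi:=\pi_4(B,X_1)$. By naturality of primary obstructions, the obstruction in degree $4$ is $c_0^*\theta$, where $\theta\in H^4(B,X_1;\Pi)$ is the primary obstruction for the identity of $(B,X_1)$. The duality isomorphism
\[
H^4(X_0,Y;\Pi)\cong H_0(X_0;\Pi)=\Pi_\pi
\]
takes $c_0^*\theta$ to the value of $\theta$ on $(c_0)_*[X_0]\in H_4(B,X_1;\Z)$. This homology class is the image of $\xi$, so the obstruction vanishes.

We obtain $f\colon X_0\to X_1$ extending $\id_Y$ with $c_1f\simeq c_0$ rel $Y$. It induces isomorphisms on $\pi_1$ and $\pi_2$ because the $c_i$ do. Since the $\wt X_i$ have no homology above degree $2$, it is a homotopy equivalence.
\end{proof}

\subsection{Killing an isotropic complement}\label{sub:kill}

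\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $N$ be an isotropic complement. An element of $N^\perp\cap A_1$ is orthogonal to $N+A_0=P$, so it is zero by Lemma~\ref{lem:union}(2). As $N\subset N^\perp$ and $P=N\oplus A_1$, we get $N^\perp=N$.

Attach $3$-cells to $U$ along generators of $N\subset\pi_2(U)$, and then cells of dimension at least $4$ to kill $\pi_n$ for all $n\ge3$. Let $c\colon U\to B$ be the resulting inclusion. On $\pi_2$ it is the projection $P\to P/N$. Since $N$ is complementary to both $A_i$, both restrictions $c_i$ induce isomorphisms on $\pi_1$ and $\pi_2$. For $x\in H^2(B)$ and $n\in N$, we have
\[
\lambda(n,c^*x\cap[U])=\langle x,c_*n\rangle=0.
\]
Thus $c^*x\cap[U]$ lies in $N^\perp=N=\ker c_*$, which means that $x\cap c_*[U]=0$. Proposition~\ref{prop:extend} gives a homotopy equivalence $f$ extending $\id_Y$ with $c\simeq c_1\circ(f\cup\id)$. Hence $N_f=\ker c_*=N$.

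Conversely, given $f$, set $r:=f\cup\id\colon U\to X_1$. The map $r_*$ restricts to an isomorphism on each $A_i$, so its kernel $N_f$ is complementary to both. Given $n\in N_f$, choose $x\in H^2(X_1)$ with $x\cap[X_1]=-p_1(n)$, and put $n':=r^*x\cap[U]$. Then $p_1(n')=p_1(n)$ by~\eqref{eq:cap}. Also $r_*n'=x\cap r_*[U]=0$, because $H_4(X_1;\Z)=0$. It follows that $n-n'\in N_f\cap A_0=0$. Therefore $\lambda(m,n)=\langle x,r_*m\rangle=0$ for every $m\in N_f$, and $N_f$ is isotropic.
\end{proof}

\subsection{The obstructions of Conway and Kasprowski}\label{sub:obs}

This subsection is not needed for Theorems~\ref{thm:A} and~\ref{thm:B}. Take $c_0,c_1$ as in Section~\ref{sub:criterion}, restricting to an inclusion $Y\subset B$. In our notation, the \emph{primary obstruction} of~\cite{CK} is the pullback of $\beta(c_0,c_1)$ to $H^2(B,Y)\times H^2(B)$, namely
\[
(x,y)\mapsto\langle c_0^*y,c_0^*x\cap[X_0]\rangle-\langle c_1^*y,c_1^*x\cap[X_1]\rangle .
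\]
The restriction $H^2(B)\cong H^2(X_1)\to H^2(Y)$ is onto, as $H^3(X_1,Y)\cong H_1(X_1)=0$. So if the primary obstruction vanishes, then $\beta(c_0,c_1)$ descends to a form $b(c_0,c_1)$ on $H^2(Y)$. These definitions also apply with $X_1$ in place of $X_0$. Let $\mathcal G$ consist of the self-equivalences $\varphi$ of $B$ rel $Y$ for which $(\varphi c_1,c_1)$ has zero primary obstruction. The \emph{secondary obstruction} vanishes when $b(c_0,c_1)$ lies in the $\mathcal G$-orbit of zero, that is, when $b(c_0,c_1)=b(\varphi c_1,c_1)$ for some $\varphi\in\mathcal G$.

\begin{corollary}\label{cor:obstructions}
For admissible $\pi$, the map $\id_Y$ extends to a homotopy equivalence $f\colon X_0\to X_1$ if and only if both obstructions vanish for some $c_0,c_1$. If $b(c_0,c_1)$ is itself zero, one can arrange that $c_1f\simeq c_0$.
\end{corollary}

\begin{proof}
Given $f$, let $c_1$ be the map to the Postnikov $2$-type and set $c_0:=c_1f$. Then $c$ factors through $X_1$, so $c_*[U]=0$ and both obstructions vanish. Conversely, if they vanish, then $\beta(c_0,c_1)=\beta(\varphi c_1,c_1)$ for some $\varphi\in\mathcal G$. Representing $[X_0]$ and $[X_1]$ by chains with the same boundary shows that
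\[
\beta(c_0,\varphi c_1)=\beta(c_0,c_1)-\beta(\varphi c_1,c_1)=0.
\]
Apply Proposition~\ref{prop:extend} to $(c_0,\varphi c_1)$, taking $\varphi=\id$ if $b(c_0,c_1)=0$.
\end{proof}

\section{Compatible triples and the proof of Theorem~\ref{thm:alg}}\label{sec:alg}

Fix a compatible triple $(F,G,\id_Y)$, and define $\Delta$ and $K$ as in Theorem~\ref{thm:alg}. We study $M:=\Delta^\perp$ and then build an isotropic complement from it.

\subsection{The orthogonal complement of the graph}

Set $R_i:=A_i\cap A_i^\perp$. For $\rho\in R_i$, the functional $\lambda(-,\rho)$ vanishes on $A_0+A_1=\ker\partial$. By Lemma~\ref{lem:union}(2) and (3), this gives an isomorphism
\begin{equation}\label{eq:radical}
R_i\xrightarrow{\ \cong\ }\big(P/(A_0+A_1)\big)^*\cong H_1(Y)^*.
\end{equation}

\begin{lemma}\label{lem:graph}
We have $\Delta\subset K\subset M$ and $p_0(K)=Q_0$. Moreover, $M+A_i=P$ and $M\cap A_i=R_i$ for $i=0,1$.
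\end{lemma}

\begin{proof}
The relation $Gj_0=j_1F$ gives $\Delta\subset K$. For $a\in A_0$ and $x\in P$, equation~\eqref{eq:forms} yields
\[
\lambda(a-Fa,x)=\lambda_0^\partial(a,p_0x)+\lambda_1^\partial(Fa,p_1x)=\lambda_1^\partial(Fa,Gp_0x+p_1x),
\]
so $K\subset M$. By the sequence of the pair $(U,Y)$, the image of $(p_0,p_1)$ consists of the $(q_0,q_1)$ with $\partial_0q_0+\partial_1q_1=0$. Since $\partial_1G=\partial_0$, it contains $(q,-Gq)$ for every $q\in Q_0$. Hence $p_0(K)=Q_0$, and so $M+A_1=P$. As $\Delta\subset M$ and $\Delta+A_0=A_0+A_1$, we also have $M+A_0=P$. Finally, $A_0$ and $A_1$ are orthogonal and $F$ is bijective, so an element of $A_i$ is orthogonal to $\Delta$ exactly when it is orthogonal to $A_i$.
\end{proof}

\subsection{A formula for the complement}

\begin{proposition}\label{prop:formula}
Suppose that $H_1(Y)=L\oplus T$ with $T^*=0$, and that $W\subset P$ is an isotropic submodule which $\partial$ maps isomorphically onto $L$. Then
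\[
N:=W\oplus\big(M\cap\partial^{-1}(T)\cap W^\perp\big)
\]
is an isotropic complement. If $W\subset M$, then $\Delta\subset N$.
\end{proposition}

\begin{proof}
Set $P':=\partial^{-1}(T)$, $M':=M\cap P'$ and $N':=M'\cap W^\perp$. Then $P=W\oplus P'$ and $N=W\oplus N'$. Since $A_i\subset P'$, Lemma~\ref{lem:graph} gives
\begin{equation}\label{eq:Mprime}
M'+A_i=P'\qquad\text{and}\qquad M'\cap A_i=R_i.
\end{equation}
Since $T^*=0$, the isomorphism~\eqref{eq:radical} shows that $R_i$ is orthogonal to $P'$, and that $\rho\mapsto\lambda(-,\rho)|_W$ is an isomorphism $R_i\to W^*$.

We check that $N$ is isotropic. By~\eqref{eq:Mprime}, the map $\partial\colon M'\to T$ is onto, with kernel $M'\cap(\Delta+A_0)=\Delta+R_0$. This kernel is orthogonal to $M'$. For $m\in M'$, the functional $\lambda(-,m)$ on $M'$ thus factors through $T$, and so is zero. Hence $M'$ is isotropic, and $N$ is an orthogonal sum of two isotropic submodules.

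We check that $N$ is complementary to $A_i$. The map $M'\to W^*$, $m\mapsto\lambda(-,m)|_W$, has kernel $N'$ and restricts to an isomorphism on $R_i$. Thus $M'=N'\oplus R_i$. Now~\eqref{eq:Mprime} gives $P'=N'\oplus A_i$, and therefore $P=N\oplus A_i$.

Finally, if $W\subset M=\Delta^\perp$, then $\Delta\subset M'\cap W^\perp\subset N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The assertions $\Delta\subset K$ and $p_0(K)=Q_0$ are part of Lemma~\ref{lem:graph}. For (1), apply Proposition~\ref{prop:formula} with $L=0$ and $W=0$. The resulting complement is $M$, which contains $K$.

For (2), we must find $W$. The free module $L$ is a quotient of $Q_0$, so it has a finite basis. As $M+A_0=P$, we can lift this basis along $\partial$ to elements $v_1,\dots,v_n\in M$. If $w(P)=0$, then $w(v_s)=0$ for all $s$. If instead $w(a)=1$ for some $a\in A_0$, we achieve the same by adding $a$ to each $v_s$ with $w(v_s)=1$. This does not change $\partial v_s$, although $v_s$ may then leave $M$.

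Since $\pi$ has no element of order two, a self-conjugate element of $\Lambda$ with even augmentation has the form $\mu+\overline\mu$. This applies to each $\lambda(v_s,v_s)$, so there is an upper triangular matrix $(\mu_{st})$ with $\lambda(v_s,v_t)=\mu_{st}+\overline{\mu_{ts}}$. By~\eqref{eq:radical}, there are $\rho_1,\dots,\rho_n\in R_0$ with $\lambda(v_s,\rho_t)=\delta_{st}$. Put
\[
v_s':=v_s-\sum_t\mu_{st}\rho_t .
\]
Then $\partial v_s'=\partial v_s$ and, because $R_0$ is isotropic,
\[
\lambda(v_s',v_t')=\lambda(v_s,v_t)-\mu_{st}-\overline{\mu_{ts}}=0.
\]
Proposition~\ref{prop:formula} therefore applies to the span $W$ of the $v_s'$. When $w(P)=0$, the $v_s$ and the $\rho_t$ all lie in $M$. Hence $W\subset M$, and the complement contains $\Delta$.
\end{proof}

\section{Examples of admissible groups}\label{sec:groups}

We conclude by verifying that the groups named in the introduction are admissible.

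\subsection{Groups of dimension at most three}

Free groups, fundamental groups of aspherical surfaces and solvable Baumslag--Solitar groups have classifying spaces of dimension at most $2$. Poincar\'e duality groups of dimension $3$ have $\cd=3$, and the condition $\cd\le3$ is preserved by free products. By the prime decomposition and the sphere theorem, it therefore holds for every torsion-free fundamental group of a closed orientable $3$-manifold. The nonorientable case follows from Serre's theorem that a torsion-free group has the same cohomological dimension as its subgroups of finite index~\cite[VIII.3.1]{Brown}.

\subsection{Finite groups}

Let $\pi$ be finite. Any two third syzygies are stably isomorphic by Schanuel's lemma, and
\[
\Gamma(J\oplus\Lambda)_\pi\cong\Gamma(J)_\pi\oplus J\oplus\Gamma(\Lambda)_\pi,
\]
where the last two summands are free abelian. Admissibility can thus be tested on a single third syzygy. Taking $J=\pi_2(X_1)$ shows that it is exactly the hypothesis imposed on finite groups in~\cite[Theorem~2.8]{CK}. The group $\Gamma(J)_\pi$ is known to be torsion-free in the following cases.
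\begin{itemize}
\item The group $\pi$ is cyclic, in which case one can take $J$ to be the augmentation ideal~\cite[Theorem~2.1]{HK}.
\item The group $\pi$ is abelian on two generators~\cite[Proposition~4.1]{KPR}.
\item The group $\pi$ is dihedral of order divisible by $4$~\cite[Theorem~4.1]{KNR}.
\item A Sylow $2$-subgroup of $\pi$ is admissible; see~\cite{Bauer} and~\cite[Lemma~2.8]{KNR}.
\end{itemize}
The first and last items together cover the remaining dihedral groups.

\end{document}
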